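\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{question}[equation]{Question}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\Lie}{\mathcal L_X}
\newcommand{\ix}{\iota_X}
\newcommand{\e}{\varepsilon}
\newcommand{\ori}{\mathfrak o}

\title{Collapsing, horizontal forms and small eigenvalues\\ of Riemannian flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small
\noindent\textsc{Résumé.---}
Nous donnons une démonstration courte du théorème de P.~Jammes sur le nombre
et la taille des petites valeurs propres du laplacien de Hodge lors de
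l'effondrement d'un flot riemannien. Elle n'utilise que la théorie de Hodge
usuelle et un opérateur elliptique indépendant du paramètre d'effondrement.

\medskip
\noindent\textsc{Abstract.---}
We give a short proof of P.~Jammes's theorem on the number and size of the
small eigenvalues of the Hodge Laplacian when a Riemannian flow is collapsed.
One elliptic operator, independent of the collapsing parameter, retracts the
de~Rham complex onto a finite-dimensional complex while preserving horizontal
forms. The theorem then follows from the min-max principle and linear algebra.

\medskip
\noindent Keywords: collapsing, differential forms, Hodge Laplacian, small
eigenvalues, Riemannian flows, basic cohomology.
\par}

\section{Introduction}

When a closed manifold collapses with bounded curvature and diameter, positive
eigenvalues of the Laplacian on differential forms may tend to zero. This was
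discovered by B.~Colbois and G.~Courtois \cite{CC90}, who later analysed the
case of circle bundles \cite{CC00}. J.~Lott \cite{Lo02} studied collapses to
singular spaces. Riemannian flows give many collapses of this last kind, and
for them P.~Jammes \cite{Ja05} gave a complete answer to the following
question.

\begin{question}
If the leaves of a flow are shrunk by a factor $\e$, how many positive
eigenvalues tend to zero with $\e$, and at what rate?
\end{question}

Our aim is to prove his theorem by elementary means. The mechanism can already
be seen on the Berger spheres.

\begin{example}\label{ex:hopf}
Let $\chi$ be the connection form of the Hopf fibration of $S^3$. The exact
form $d\chi$ has no component along the fibres. Each of its primitives $\eta$
has one, because $\int\eta\wedge d\chi=\int\chi\wedge d\chi\ne0$. Shrinking the
fibres multiplies the pointwise norm of this component by $\e^{-1}$ and leaves
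that of $d\chi$ unchanged. Thus $d\chi$ has only large primitives, and this
produces an eigenvalue of order $\e^2$.
\end{example}

Let $M$ be a closed manifold and $\F$ a flow on $M$, that is, an oriented
foliation of dimension~$1$. Given a metric $g$, let $X$ be the positive unit
field tangent to $\F$, let $\chi=g(X,\cdot)$, and write
$g=g_H+\chi\otimes\chi$. The metric is \emph{bundle-like} if $\Lie g_H=0$, and
the flow is \emph{Riemannian} if it has such a metric. The \emph{adiabatic
collapse} of $g$ is the family
\[
g_\e=g_H+\e^2\,\chi\otimes\chi,\qquad 0<\e\le1 .
\]
We write $0<\lambda_{p,1}(M,g_\e)\le\lambda_{p,2}(M,g_\e)\le\cdots$ for the
positive eigenvalues on $p$-forms, counted with multiplicity.

A form $\omega$ is \emph{horizontal} if $\ix\omega=0$, and \emph{basic} if both
$\omega$ and $d\omega$ are horizontal. The cohomology of the basic forms is
denoted by $H^*(M/\F)$. Using forms with values in the orientation bundle
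$\ori$ of $M$, we define $H^*(M/\F;\ori)$ in the same way. If $M$ is
orientable, this is just $H^*(M/\F)$.

\begin{theorem}\label{th:main}
Let $\F$ be a Riemannian flow on a closed manifold $M$ of dimension $n$, and
let $(g_\e)$ be the adiabatic collapse of any metric $g$. The number
\[
m_p=\dim H^p(M/\F)+\dim H^{n-p}(M/\F;\ori)-b_p(M)
\]
is finite and nonnegative, and there is a constant $c=c(g,\F)>1$ such that, for
$0\le p\le n$ and $0<\e\le1$:
\begin{enumerate}
\item $\lambda_{p,m_p+1}(M,g_\e)\ge c^{-1}$;
\item $c^{-1}\e^2\le\lambda_{p,k}(M,g_\e)\le c\,\e^2$ for $1\le k\le m_p$.
\end{enumerate}
In particular, exactly $m_p$ positive eigenvalues on $p$-forms tend to zero.
\end{theorem}

\begin{remark}
This is the main theorem of \cite{Ja05}. It is stated there for bundle-like
metrics, with the observation that the choice of metric is immaterial, and
without the bundle $\ori$. That formulation tacitly assumes $M$ orientable; see
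Example~\ref{ex:nonor}.
\end{remark}

Jammes deduces the result from the theorems of J.~A.~Álvarez López and
Y.~A.~Kordyukov \cite{AK00}, which extend \cite{MM90,Fo95} and describe small
eigenvalues by the spectral sequence of a Riemannian foliation. These theorems
rest on the long-time behaviour of the leafwise heat flow \cite{AK01} and on a
comparison of the smooth and $L^2$ spectral sequences. The formula for $m_p$
also requires the description of the second page and the twisted duality due to
F.~Kamber and Ph.~Tondeur (see \cite{KT84}).

We use none of these results, and no structure theory of Riemannian flows. Our
only analytic tools are the Hodge theorem and the standard Fredholm theory of
elliptic operators. We change the codifferential by a term of order zero, so
that the resulting Laplacian preserves horizontal forms. Its Green operator
gives a homotopy from the de~Rham complex to a finite-dimensional one. A
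bounded operator that preserves horizontal forms is bounded uniformly in $\e$.
Hence this single homotopy serves for all the metrics $g_\e$, and what remains
is linear algebra.

Several ingredients have precedents. Parametrices that respect the filtration
of a foliation are due to K.~S.~Sarkaria \cite{Sa78}, who obtained them for
transitive foliations by averaging; X.~Masa \cite{Ma92} applied them to
Riemannian foliations. Non-symmetric elliptic operators extending the basic
Laplacian appear in \cite{KT87,PR96}. Our identity \eqref{eq:comm} is a
relative of the commutation formulas in \cite[\S3]{AK01} and \cite{HR17}. The
min-max formula is that of \cite{Do82}. A version of it, together with a
splitting of the filtered complex, is already used in \cite{AK00} for one of
the two inequalities. The contribution of this note is the construction of
Section~\ref{sec:coh}, and its use to obtain the upper bound, the spectral gap
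and the duality together.

Section~\ref{sec:coh} constructs the homotopy and proves a duality lemma.
Section~\ref{sec:spec} proves Theorem~\ref{th:main}, and Section~\ref{sec:ex}
gives two examples. An appendix recalls the Riesz decomposition of an elliptic
operator.

\section{Cohomology of Riemannian flows}\label{sec:coh}

Let $\Omega=\bigoplus\Omega^p$ be the space of smooth forms and
$E=\bigoplus E^p$ the subspace of horizontal forms. The latter depends only on
$\F$. Each form can be written uniquely as $\omega=\alpha+\chi\wedge\beta$ with
$\alpha,\beta\in E$, and then $\beta=\ix\omega$. We write $(\cdot,\cdot)$ and
$\|\cdot\|$ for the $L^2$ product and norm of $g$.

Forms with values in $\ori$ are locally ordinary forms, up to a constant sign.
Sections~\ref{ss:lap}, \ref{ss:fin}, \ref{ss:minmax} and~\ref{ss:exact} apply
to them word for word, and we mark the corresponding objects with a tilde. For
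orientable $M$ the tildes may be ignored.

\subsection{A Laplacian preserving horizontal forms}\label{ss:lap}

The following lemma is the only place where the Riemannian hypothesis is used.

\begin{lemma}\label{lem:Q}
Suppose that $g$ is bundle-like. There is a differential operator $Q$ of degree
$-1$, differing from the codifferential $\delta$ by an operator of order zero,
such that $Q$ and $D=dQ+Qd$ both preserve $E$.
\end{lemma}

\begin{proof}
The operator $\Lie$ commutes with $\ix$, so it preserves $E$. For the same
reason $\kappa=\Lie\chi$ is horizontal. For $\alpha\in E$ we have
$\ix d\alpha=\Lie\alpha$, so we can write
\[
d\alpha=d_H\alpha+\chi\wedge\Lie\alpha,\qquad d_H\alpha\in E .
\]
Taking horizontal parts in $\Lie d\alpha=d\Lie\alpha$ gives
$\Lie d_H=(d_H-\kappa\wedge)\Lie$ on $E$.

Horizontal forms are the sections of $\bigwedge(TM/T\F)^*$. Let $\star$ be the
Hodge star of this bundle for $g_H$ and a local orientation. The flow of $X$
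acts on $TM/T\F$ by isometries, so $\star$ commutes with $\Lie$. On $E^p$ put
\[
A=(-1)^p\star^{-1}d_H\,\star,\qquad
A'=(-1)^p\star^{-1}(d_H-\kappa\wedge)\,\star .
\]
These operators do not depend on the local orientation, and they satisfy
\begin{equation}\label{eq:comm}
\Lie A=A'\Lie .
\end{equation}
Define
\[
Q_0(\alpha+\chi\wedge\beta)=A\alpha-\chi\wedge A'\beta,\qquad
Q=Q_0-\ix\Lie .
\]
Then $Q=A$ on $E$, so $Q$ preserves $E$. For $\alpha\in E$,
\[
(dQ_0+Q_0d)\alpha=(d_HA+Ad_H)\alpha+\chi\wedge(\Lie A-A'\Lie)\alpha ,
\]
which is horizontal by \eqref{eq:comm}. Since $D=dQ_0+Q_0d-\Lie^2$, the
operator $D$ preserves $E$.

Finally, let $f$ be a function and write $df=\xi+(Xf)\chi$. The algebraic
identity $\xi\wedge\star\alpha=(-1)^{p-1}\star\iota_{\xi^\sharp}\alpha$ on
$E^p$ gives $[A,f]=[A',f]=-\iota_{\xi^\sharp}$. As $\iota_{\xi^\sharp}$
anticommutes with $\chi\wedge$, we get
\[
[Q,f]=-\iota_{\xi^\sharp}-(Xf)\ix=-\iota_{\operatorname{grad}f}=[\delta,f].
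\]
Thus $Q-\delta$ has order zero.
\end{proof}

\subsection{Reduction to finite dimension}\label{ss:fin}

\begin{proposition}\label{pr:hom}
There are a finite-dimensional graded subcomplex $S\subset\Omega$, a projection
$P:\Omega\to S$ of degree $0$ commuting with $d$, and an operator
$K:\Omega\to\Omega$ of degree $-1$, such that:
\begin{enumerate}
\item $1-P=dK+Kd$;
\item $P$ and $K$ preserve $E$;
\item $K$ is bounded for the $L^2$ norm, and $P$ is given by a finite sum
$P\omega=\sum_i(\omega,\psi_i)\phi_i$ with $\phi_i,\psi_i$ smooth.
\end{enumerate}
\end{proposition}

\begin{proof}
The statement does not depend on the metric, so we may take $g$ bundle-like.
The operator $D$ of Lemma~\ref{lem:Q} has the same principal symbol $|\xi|^2$
as the Hodge Laplacian. So does its restriction to $E$, which is the space of
sections of a subbundle. The Riesz decomposition (Lemma~\ref{lem:riesz}),
applied to both operators, gives for large $j$
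\[
\Omega=\ker D^j\oplus D^j\Omega,\qquad E=(E\cap\ker D^j)\oplus D^jE ,
\]
and $D$ is bijective on $D^j\Omega$ and on $D^jE$. Let $S=\ker D^j$, and let
$P$ be the projection onto $S$ along $D^j\Omega$. Let $G$ be zero on $S$ and
inverse to $D$ on $D^j\Omega$.

The second decomposition shows that $P$ and $G$ preserve $E$. Since $d$
commutes with $D$, it preserves both summands of $\Omega$ and commutes with $P$
and $G$. So $K=QG$ preserves $E$, and $dK+Kd=DG=1-P$. The last assertion
follows from Lemma~\ref{lem:riesz}, because $Q$ has order~$1$.
\end{proof}

\subsection{Duality}

Let $I^p$ be the image of $H^p(M/\F)$ in $H^p(M)$. It consists of the classes
that have a horizontal representative.

\begin{lemma}\label{lem:dual}
We have $\dim I^p+\dim\tilde I^{n-p}=b_p(M)$.
\end{lemma}

\begin{proof}
We show that $I^p$ is the annihilator of $\tilde I^{n-p}$ for the Poincaré
pairing. One inclusion holds because a product of horizontal forms is
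horizontal, and a horizontal $n$-form is zero.

Conversely, let $\zeta$ be a closed $p$-form whose class annihilates
$\tilde I^{n-p}$. Choose a linear functional $\ell$ on $\tilde S^{n-p}$ that
equals $\phi\mapsto\int\zeta\wedge\phi$ on closed forms and vanishes on
horizontal forms. This is possible, since the two conditions agree on closed
horizontal forms. By Proposition~\ref{pr:hom}(3), there is a smooth $p$-form
$\zeta'$ with
\[
\ell(\tilde P\phi)=\int\zeta'\wedge\phi
\qquad\text{for all }\phi\in\tilde\Omega^{n-p}.
\]
The left side vanishes when $\phi$ is horizontal. Taking
$\phi=*(\chi\wedge\ix\zeta')$ gives $\|\ix\zeta'\|^2=0$, so $\zeta'$ is
horizontal. When $\phi$ is closed, $\tilde P\phi$ is cohomologous to $\phi$, so
$\int(\zeta'-\zeta)\wedge\phi=0$. Thus $\zeta'-\zeta$ is orthogonal to all
coclosed forms, and it is exact by the Hodge decomposition. Hence
$[\zeta]\in I^p$.
\end{proof}

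\section{Spectrum of the collapse}\label{sec:spec}

From now on $g$ is arbitrary, and $C$ denotes positive constants independent of
$\e$. For $\omega=\alpha+\chi\wedge\beta$, set
\begin{equation}\label{eq:norm}
\|\omega\|_\e^2=\|\alpha\|^2+\e^{-2}\|\beta\|^2
=\|\omega\|^2+(\e^{-2}-1)\|\ix\omega\|^2 .
\end{equation}
The $L^2$ norm of $g_\e$ is $\e^{1/2}\|\cdot\|_\e$. The factor $\e^{1/2}$ comes
from the volume form and cancels in all the quotients below.

\subsection{The min-max principle}\label{ss:minmax}

For $1\le p\le n$, let $\mu_{p,1}(\e)\le\mu_{p,2}(\e)\le\cdots$ be the
eigenvalues of the Laplacian of $g_\e$ on exact $p$-forms. For an exact form
$\omega$, put $\nu_\e(\omega)=\inf\{\|\eta\|_\e : d\eta=\omega\}$.

\begin{lemma}[cf.\ \cite{Do82}]\label{lem:minmax}
With $W$ ranging over the $k$-dimensional subspaces of $d\Omega^{p-1}$,
\[
\mu_{p,k}(\e)=\min_W\ \max_{\omega\in W\setminus\{0\}}\
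\frac{\|\omega\|_\e^2}{\nu_\e(\omega)^2}.
\]
In particular, $\e^{-2}\mu_{p,k}(\e)$ is a nonincreasing function of $\e$.
\end{lemma}

\begin{proof}
Work with the metric $g_\e$, and expand $\omega=\sum a_i\omega_i$ in an
orthonormal basis of exact eigenforms. The shortest primitive of $\omega$ is
the coexact one, $\delta\Delta^{-1}\omega$. Hence the quotient equals
$\sum a_i^2\big/\sum a_i^2\mu_{p,i}^{-1}$. It is at most $\mu_{p,k}$ on the
span of $\omega_1,\dots,\omega_k$. It is at least $\mu_{p,k}$ when
$a_1=\dots=a_{k-1}=0$, and every $W$ contains a nonzero form of this kind. This
proves the formula. The last assertion holds because, by \eqref{eq:norm},
$\|\omega\|_\e$ is nonincreasing in $\e$ and $\e\|\eta\|_\e$ is nondecreasing.
\end{proof}

\subsection{Small eigenvalues on exact forms}\label{ss:exact}

Let $r_p$ be the dimension of the kernel of $H^p(M/\F)\to H^p(M)$. A horizontal
form with horizontal differential is basic, so this kernel is
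\begin{equation}\label{eq:ker}
(E^p\cap d\Omega^{p-1})\big/(E^p\cap dE^{p-1}).
\end{equation}
It measures the exact horizontal forms that have no horizontal primitive, like
$d\chi$ in Example~\ref{ex:hopf}.

\begin{proposition}\label{pr:exact}
For $1\le p\le n$ the number $r_p$ is finite, and for $0<\e\le1$,
\[
C^{-1}\e^2\le\mu_{p,k}(\e)\le C\e^2\quad(1\le k\le r_p),\qquad
\mu_{p,r_p+1}(\e)\ge C^{-1}.
\]
\end{proposition}

\begin{proof}
Lemma~\ref{lem:minmax} gives $\mu_{p,k}(\e)\ge\e^2\mu_{p,1}(1)$, which is the
first lower bound.

For the other estimates, consider the finite-dimensional spaces $B=dS^{p-1}$
and $B_0=d(S^{p-1}\cap E)$. Choose a complement $V$ of $B_0\cap E$ in
$B\cap E$. Since $V\cap B_0=0$, we can choose a complement $U$ of $V$ in $B$
that contains $B_0$. Then
\[
B=V\oplus U,\qquad V\subset E,\qquad U\cap E=B_0\cap E .
\]
Let $\pi:B\to V$ be the projection along $U$. Note that $P$ maps exact
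$p$-forms into $B$.

\smallskip
\emph{The forms in $V$ have only large primitives.} The operator
$R=\pi dP:\Omega^{p-1}\to V$ is bounded for the $L^2$ norm. It vanishes on
$E^{p-1}$, because $dP(E^{p-1})\subset B_0\subset U$. If $d\eta=\omega\in V$,
then $R\eta=\pi P\omega=\omega$. Since $\omega$ is horizontal,
\begin{equation}\label{eq:large}
\|\omega\|_\e=\|\omega\|=\|R(\chi\wedge\ix\eta)\|
\le C\|\ix\eta\|\le C\e\|\eta\|_\e .
\end{equation}
Taking $W\subset V$ in Lemma~\ref{lem:minmax}, we get
$\mu_{p,k}(\e)\le C\e^2$ for $k\le\dim V$.

\smallskip
\emph{The dimension of $V$ is $r_p$.} By \eqref{eq:large}, no nonzero element
of $V$ has a horizontal primitive. So $V$ injects into the quotient
\eqref{eq:ker}. If $\omega$ is exact and horizontal, then
$\omega=P\omega+dK\omega$, where $K\omega\in E$ and
$P\omega\in B\cap E\subset V+dE$. So $V$ also maps onto the quotient.

\smallskip
\emph{There are no other small eigenvalues.} Since $U\cap E\subset B_0$, there
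is a linear map $\sigma:U\to S^{p-1}$ such that $d\sigma u=u$ and
$\sigma(U\cap E)\subset E$. Each of the operators $T=K,P,\sigma$ satisfies, on
its domain,
\[
\|T\omega\|\le C\|\omega\|,\qquad \|\ix T\omega\|\le C\|\ix\omega\| .
\]
The first inequality is clear. For $K$ and $P$, the second follows from
$\ix T\omega=\ix T(\chi\wedge\ix\omega)$. For $\sigma$, it holds because $U$ is
finite-dimensional and $\ix\sigma$ vanishes on $U\cap\ker\ix$. By
\eqref{eq:norm}, all three operators therefore satisfy
$\|T\omega\|_\e\le C\|\omega\|_\e$.

Now let $W\subset d\Omega^{p-1}$ have dimension $r_p+1$. It contains a nonzero
$\omega$ with $\pi P\omega=0$, that is, with $P\omega\in U$. Then
\[
\omega=d(K\omega+\sigma P\omega),\qquad\text{so}\qquad
\nu_\e(\omega)\le C\|\omega\|_\e .
\]
Lemma~\ref{lem:minmax} gives $\mu_{p,r_p+1}(\e)\ge C^{-1}$.
\end{proof}

\subsection{Counting the small eigenvalues}

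\begin{proof}[Proof of Theorem~\ref{th:main}]
The positive spectrum on $p$-forms is the union of the spectra on exact and on
coexact $p$-forms. The Hodge star of $g_\e$ identifies the second with the
spectrum on exact $(n-p)$-forms with values in $\ori$. In degree $0$ there are
no nonzero exact forms, and $r_0=\tilde r_0=0$.

By Proposition~\ref{pr:exact}, a number $r_p+\tilde r_{n-p}$ of the positive
eigenvalues lie in $[C^{-1}\e^2,C\e^2]$, and all the others are at least
$C^{-1}$. This proves both estimates of the theorem, with $r_p+\tilde r_{n-p}$
in place of $m_p$. Finally,
\[
\dim H^p(M/\F)=r_p+\dim I^p,\qquad
\dim H^{n-p}(M/\F;\ori)=\tilde r_{n-p}+\dim\tilde I^{n-p},
\]
and Lemma~\ref{lem:dual} gives $r_p+\tilde r_{n-p}=m_p$.
\end{proof}

\begin{remark}
The proof recovers, for flows, the finite-dimensionality of basic cohomology
\cite{ESH85}. Also, by Lemma~\ref{lem:minmax}, the quotient
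$\e^{-2}\lambda_{p,k}(M,g_\e)$ is nondecreasing as $\e$ decreases to $0$. For
$k\le m_p$ it therefore has a finite positive limit.
\end{remark}

\section{Examples}\label{sec:ex}

\begin{example}
For the Hopf flow on $S^{2q+1}$, the basic cohomology is that of
$\mathbb CP^q$. So $r_p=1$ for $p=2,4,\dots,2q$, and $r_p=0$ otherwise. There
is one small eigenvalue in each degree $0<p<2q+1$. Its eigenform is exact when
$p$ is even and coexact when $p$ is odd.
\end{example}

\begin{example}\label{ex:nonor}
Let $M=\R P^2\times S^1$, with the flow along $S^1$. Then
$H^1(M/\F)=H^2(M/\F)=0$ and $b_1(M)=1$. Without the bundle $\ori$, the formula
for $m_1$ would give $-1$. Since $H^2(M/\F;\ori)\simeq\R$,
Theorem~\ref{th:main} gives $m_1=0$, as expected for a product.
\end{example}

\appendix
\section{Appendix: the Riesz decomposition}

The following lemma is classical and involves no foliation. We derive it from
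Gårding's inequality, elliptic regularity and the Riesz theory of compact
operators.

\begin{lemma}\label{lem:riesz}
Let $\Gamma$ be the space of smooth sections of a Euclidean vector bundle over
a closed Riemannian manifold. Let $D$ be a second-order differential operator
on $\Gamma$ with principal symbol $|\xi|^2\,\mathrm{Id}$. For all large $j$:
\begin{enumerate}
\item $\Gamma=\ker D^j\oplus D^j\Gamma$, and $D$ is bijective on $D^j\Gamma$;
\item the projection onto $\ker D^j$ is a finite sum
$Pu=\sum_i(u,\psi_i)\phi_i$ with $\phi_i,\psi_i\in\Gamma$;
\item the operator $G$ that is zero on $\ker D^j$ and inverse to $D$ on
$D^j\Gamma$ is bounded from $L^2$ to the Sobolev space $W^{2,2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a large constant $a$, Gårding's inequality and elliptic regularity show
that $D+a$ is an isomorphism $W^{2,2}\to L^2$ and a bijection of $\Gamma$. By
Rellich's theorem,
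\[
T=D(D+a)^{-1}=1-a(D+a)^{-1}
\]
differs from the identity of $L^2$ by a compact operator. By Riesz's theorem,
$L^2=\ker T^j\oplus T^j(L^2)$ for all large $j$. The first summand is
finite-dimensional, the second is closed, and $T$ has a bounded inverse on the
second.

By elliptic regularity, $u$ is smooth whenever $Tu$ is. On $\Gamma$, the
operators $D$ and $(D+a)^{-1}$ commute. Hence $\ker T^j=\ker D^j\subset\Gamma$
and $\Gamma\cap T^j(L^2)=D^j\Gamma$. Both $T$ and $D+a$ are bijective on
$D^j\Gamma$, which proves (1). The formula $G=(D+a)^{-1}T^{-1}(1-P)$
proves~(3).

Finally, $P$ is bounded and has finite rank. So it has the form in (2), with
$(\phi_i)$ a basis of $\ker D^j$ and with $\psi_i\in L^2$ orthogonal to
$D^j\Gamma$. Thus $(D^*)^j\psi_i=0$ in the sense of distributions, and $\psi_i$
is smooth.
\end{proof}

\end{document}
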